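# A short proof of the classification of axial algebras of Monster type with axet X′(1+2)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Turner classified the 2-generated primitive axial algebras of Monster type with skew axet $X'(1+2)$, over any field of characteristic not 2. We prove his theorem directly from the definitions. The proof uses one elementary lemma on axes of Jordan type and has two cases. It needs no earlier classification, no general multiplication formulas for algebras of Monster type, and no computer calculation.

## 1. Introduction

### Definitions

Throughout, $\mathbb F$ is a field of characteristic not 2, and $\alpha,\beta\in\mathbb F\setminus\{0,1\}$ are distinct. Algebras are commutative but need not be associative. For an element $e$ of an algebra $A$, put $A_\lambda(e)=\{x\in A: ex=\lambda x\}$.

A (primitive) *$\mathcal M(\alpha,\beta)$-axis* is a nonzero idempotent $e$ whose eigenspaces $A_\lambda=A_\lambda(e)$ satisfy
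$$A=A_1\oplus A_0\oplus A_\alpha\oplus A_\beta,\qquad A_1=\mathbb Fe,$$
together with the fusion rules
$$A_0A_\lambda\subseteq A_\lambda\ \ (\lambda=0,\alpha,\beta),\qquad A_\alpha A_\alpha\subseteq A_1+A_0,$$
$$A_\alpha A_\beta\subseteq A_\beta,\qquad A_\beta A_\beta\subseteq A_1+A_0+A_\alpha .$$
It is a *$\mathcal J(\alpha)$-axis* if $A_\beta=0$, and a *$\mathcal J(\beta)$-axis* if $A_\alpha=0$.

The *Miyamoto involution* $\tau_e$ is the automorphism that negates $A_\beta$ and fixes $A_1+A_0+A_\alpha$ pointwise. Thus $e$ is a $\mathcal J(\alpha)$-axis of the fixed subalgebra of $\tau_e$.

Suppose that $A$ is generated by two $\mathcal M(\alpha,\beta)$-axes. Its *axet* is the smallest set of axes that contains the generators and is invariant under the Miyamoto involutions of its members. The axet is $X'(1+2)$ when it consists of three axes $a,b,c$ such that $\tau_a$ interchanges $b$ and $c$, while $\tau_b$ and $\tau_c$ fix all three. The pair $\{b,c\}$ does not generate this axet, so we may take the generators to be $a$ and $b$.

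### The algebras

The algebra $3C(\eta)$ has a basis of idempotents $x_1,x_2,x_3$ with
$$x_ix_j=\tfrac\eta2(x_i+x_j-x_k)\qquad\text{for }\{i,j,k\}=\{1,2,3\}.$$
For $\eta\ne-1$ it has the identity $\mathbf 1=(x_1+x_2+x_3)/(1+\eta)$.

- For $\alpha\neq-1$, the algebra $3C(\alpha,1-\alpha)$ is $3C(\alpha)$ with generators $(\mathbf 1-x_1,\ x_2)$.
- In characteristic not 3, the algebra $3C(-1,2)$ is $3C(2)$ with generators $(x_1,\ \mathbf 1-x_2)$.

In characteristic not 3, the algebra $Q_2(\frac13)$ of [3] has a basis of idempotents $x_1,x_2,w_1,w_2$ with
$$x_1x_2=0,\qquad w_1w_2=\tfrac13(w_1+w_2-x_1-x_2),$$
$$x_iw_1=\tfrac13x_i+\tfrac16(w_1-w_2),\qquad x_iw_2=\tfrac13x_i-\tfrac16(w_1-w_2).$$
The element $\Sigma=x_1+x_2+w_1+w_2$ acts as the scalar $\frac53$.

- In characteristic not 5, $\mathbf 1=\frac35\Sigma$ is an identity. The algebra $Q_2(\frac13,\frac23)$ is $Q_2(\frac13)$ with generators $(\mathbf 1-w_1,\ x_1)$.
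- In characteristic 5, put $Q_2(\frac13)^\times=Q_2(\frac13)/\mathbb F\Sigma$. Adjoining an identity gives $Q_2(\frac13)^\times\oplus\langle\mathbf 1\rangle$, again with generators $(\mathbf 1-w_1,\ x_1)$.

**Theorem** (Turner [11, Theorem 1.1]). *Let $A$ be generated by two primitive $\mathcal M(\alpha,\beta)$-axes, and suppose that its axet is $X'(1+2)$. Then one of the following holds.*

1. *$\alpha+\beta=1$, $\alpha\neq\frac12$, and $A\cong 3C(\alpha,1-\alpha)$.*
2. *$(\alpha,\beta)=(\frac13,\frac23)$, and $A\cong Q_2(\frac13,\frac23)$ if $\operatorname{char}\mathbb F\ne5$, while $A\cong Q_2(\frac13)^\times\oplus\langle\mathbf 1\rangle$ if $\operatorname{char}\mathbb F=5$.*

The isomorphisms we construct match $(a,b)$ with the generators listed above.

### Previous work

McInroy and Shpectorov [7] introduced axets and asked whether skew ones occur in axial algebras. Turner [11] showed that the algebras above have axet $X'(1+2)$ and proved the Theorem. In [12] he used it to show that no larger skew axet occurs for Monster type.

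The survey [4] reports that the classification of all 2-generated algebras of Monster type has since been completed, in a long paper cited there as [FMMT]. I have not been able to consult that paper. The comparison here is with [11], which is the only proof of the Theorem that I know.

That proof relies on three substantial inputs.

- It uses the multiplication formulas of Rehren [9] and of Franchi, Mainardis and Shpectorov [1] for general 2-generated algebras of Monster type, with a separate appeal to [2] when $\alpha=2\beta$. These give the product $bc$ and the bound $\dim A\le4$.
- It uses Rehren's classification of algebras generated by a $\mathcal J(\alpha)$-axis and a $\mathcal J(\beta)$-axis [8, Theorem 4.1.1].
- It uses the classification of 2-generated algebras of Jordan type and information about their idempotents [5, 7]. Six possible types for the subalgebra generated by $b$ and $c$ are then examined.

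### What is new

The new contribution is a proof that removes all three inputs. Three observations make this possible.

1. Put $s=ab-\beta b$. A short subspace argument shows that $bc=ps$ for some scalar $p$. No formula for $p$ and no preliminary dimension bound are needed.
2. If $p\ne0$, then multiplication by $c-pa$ commutes with multiplication by $b$. Together with $c^2=c$, this forces $p=1$ and $\alpha+\beta=1$, without identifying any subalgebra.
3. If $p=0$, then a single identity, applied to the pairs $(b,a)$ and $(a,b+c)$, forces $3\alpha=1$.

Rehren's classification, the second input above, becomes a corollary (Section 6).

Several ideas come from earlier work. Turner [11] already separates the orthogonal and non-orthogonal cases, considers the idempotent $b+c$, and uses Seress's lemma to obtain relations. The element $s$ is a variant of the usual invariant $ab-\beta(a+b)$; see [9]. Part (ii) of the lemma below is Seress's lemma [6]. Part (iii) uses the standard device of splitting $f^2=f$ into eigencomponents; compare [5, 10]. Everything we use is proved here.

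## 2. A lemma on axes of Jordan type

Let $e$ be a $\mathcal J(\alpha)$-axis of an algebra $B$. Write each $x\in B$ as
$$x=\lambda_e(x)e+x_0+x_\alpha,\qquad x_0\in B_0(e),\quad x_\alpha\in B_\alpha(e).$$

**Lemma.**

(i) *For every $x\in B$, we have $ex-\lambda_e(x)e\in B_\alpha(e)$.*

(ii) *If $ez\in\mathbb Fe$, then $(ex)z=e(xz)$ for all $x\in B$.*

(iii) *Let $f$ be an idempotent, $\lambda=\lambda_e(f)$ and $y=ef-\lambda e$. Then*
$$y^2=\alpha\left(fy-\tfrac12y\right)\qquad\text{and}\qquad e(fy)=\tfrac\alpha2\,y+\alpha\lambda(1-\lambda)e .$$

*Proof.* (i) This element equals $\alpha x_\alpha$.

(ii) The hypothesis gives $z_\alpha=0$. Multiplication by $z$ therefore preserves each eigenspace of $e$, so it commutes with multiplication by $e$.

(iii) Write $f=u+v$, where $u=\lambda e+f_0$ and $v=f_\alpha$. By the fusion rules, $f^2=f$ splits into
$$2uv=v,\qquad u^2+v^2=u.$$
The first equation gives $fv=\frac12v+v^2$. Since $u^2=\lambda^2e+f_0^2$ with $f_0^2\in B_0(e)$, the second gives $e(v^2)=(\lambda-\lambda^2)e$. Both formulas follow because $y=\alpha v$. ∎

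## 3. The first products

Let $A,a,b,c$ be as in the Theorem, and put $\tau=\tau_a$. The automorphism $\tau_b$ fixes both generators, so it is trivial and $A_\beta(b)=0$. Hence
$$b\text{ is a }\mathcal J(\alpha)\text{-axis of }A,\qquad c=b^\tau\ne b. \tag{H}$$
This is all that we use about the axet.

Since $b-c\in A_\beta(a)$, we can define an element $s$, fixed by $\tau$, by
$$ab=\beta b+s,\qquad ac=\beta c+s. \tag{1}$$
If $s=0$, then $b\in A_\beta(a)$ and $c=-b$, which is not idempotent. So $s\ne0$. As $\tau$ fixes $s$ but not $b$, **the elements $b$ and $s$ are linearly independent**.

Put
$$\gamma=\lambda_b(a)-\beta,\qquad \kappa=(1-\alpha)\gamma,\qquad y=ab-\lambda_b(a)b=s-\gamma b.$$
Lemma (i) gives $by=\alpha y$. This equation and its image under $\tau$ read
$$bs=\alpha s+\kappa b,\qquad cs=\alpha s+\kappa c. \tag{2}$$

The element $d=b+c$ lies in the fixed subalgebra $A^\tau$, where $a$ is a $\mathcal J(\alpha)$-axis. Put
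$$\nu=\lambda_a(d),\qquad t=ad=\beta d+2s.$$
Lemma (i) gives $at=\alpha t+(1-\alpha)\nu a$. Since also $at=\beta t+2as$, we obtain
$$2as=(\alpha-\beta)t+(1-\alpha)\nu a. \tag{3}$$

Now consider the subspace
$$V=\{x\in A: bx\in\mathbb Fb+\mathbb Fs\}.$$
It contains $a$, $b$ and $s$, by (1) and (2). It contains $ay$, by Lemma (iii) with $(e,f)=(b,a)$. Hence it contains $as=ay+\gamma(\beta b+s)$.

Since $\alpha\ne\beta$, equation (3) now gives $t\in V$. Since $t=\beta(b+c)+2s$ and $\beta\neq0$, we get $c\in V$. Thus $bc$ is a linear combination of $b$ and $s$. It is also fixed by $\tau$, so
$$bc=ps\qquad\text{for some }p\in\mathbb F. \tag{4}$$

In both cases below, $A$ will turn out to have an identity $\mathbf 1$. Then $\mathbf 1\neq a$, because $a(b-c)=\beta(b-c)\neq b-c$. Consequently
$$a,\quad \mathbf 1-a,\quad b-c\quad\text{are nonzero eigenvectors of }a\text{ with eigenvalues }1,\ 0,\ \beta. \tag{5}$$

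## 4. The case $p\neq0$

### The parameters

Put $z=c-pa$. By (1) and (4),
$$bz=-p\beta b,\qquad cz=(1-p\beta)c-ps,\qquad az=\beta c+s-pa.$$
So Lemma (ii) applies with $e=b$. The equations $(bc)z=b(cz)$, divided by $p$, and $(ba)z=b(az)$ give respectively
$$sz=(1-\alpha-p\beta)s-\kappa b \tag{6}$$
and
$$sz=(\alpha+p\beta-p)s+\bigl(\kappa-p\beta(1-\beta)\bigr)b .$$
Comparing coefficients, we find
$$2\alpha-1=p(1-2\beta),\qquad 2\kappa=p\beta(1-\beta). \tag{7}$$
In particular $\alpha\ne\frac12$, since otherwise $\beta=\frac12=\alpha$.

Next apply Lemma (iii) with $(e,f)=(b,c)$. We have $bc=p\gamma b+py$ with $y\in A_\alpha(b)$, so $bc-\lambda_b(c)b=py$. After division by $p$, the lemma gives
$$b(cy)\equiv\tfrac\alpha2s\pmod{\mathbb Fb}.$$
On the other hand, $cy=(\alpha-p\gamma)s+\kappa c$, so
$$b(cy)\equiv\bigl(\alpha(\alpha-p\gamma)+p\kappa\bigr)s=\bigl(\alpha^2+p\gamma(1-2\alpha)\bigr)s\pmod{\mathbb Fb}.$$
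Therefore $(2\alpha-1)(\alpha-2p\gamma)=0$, and so $2p\gamma=\alpha$.

By (7), it follows that $p^2\beta(1-\beta)=2p\kappa=\alpha(1-\alpha)$. Hence
$$p^2=p^2(1-2\beta)^2+4p^2\beta(1-\beta)=(2\alpha-1)^2+4\alpha(1-\alpha)=1 .$$
If $p=-1$, then (7) gives $\alpha=\beta$, which is excluded. Thus
$$p=1,\qquad \alpha+\beta=1,\qquad 2\kappa=\alpha\beta .$$

### The algebra

Equation (6) now reads $cs-as=-\kappa b$. By (2), this gives $2as=2\alpha s+\alpha\beta d=\alpha t$. Comparing with (3), we get $t=\nu a$. Moreover,
$$bt=\beta(b+s)+2\alpha s+\alpha\beta b=(1+\alpha)ab,$$
so $\nu=1+\alpha$. Therefore
$$2s=(1+\alpha)a-\beta d. \tag{8}$$
By (1), (4) and (8), the span of $a,b,c$ is a subalgebra, so it equals $A$.

We have $a(d-a)=\alpha a$ and $b(d-a)=b+s-(\beta b+s)=\alpha b$. Applying $\tau$ gives $c(d-a)=\alpha c$. So $\mathbf 1=(d-a)/\alpha$ is an identity, and $\dim A=3$ by (5).

*Suppose $\alpha\ne-1$.* Put $g=\mathbf 1-a$, an idempotent. By (8), $\alpha g=d-(1+\alpha)a=\alpha d-2s$. Hence
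$$bc=s=\tfrac\alpha2(b+c-g),\qquad gb=\alpha b-s=\tfrac\alpha2(g+b-c),$$
and $gc=\frac\alpha2(g+c-b)$ by applying $\tau$. Since $g+b+c=(1+\alpha)\mathbf 1$, the idempotents $g,b,c$ span $A$. They are therefore a standard basis of $3C(\alpha)$. As $a=\mathbf 1-g$, we conclude that $A\cong3C(\alpha,1-\alpha)$.

*Suppose $\alpha=-1$.* Then $\beta=2$, $s=-d$ and $\mathbf 1=a-d$. Also $3=\beta-\alpha\ne0$. The idempotents $b'=\mathbf 1-b$ and $c'=\mathbf 1-c$ satisfy
$$ab'=a+b'-c',\qquad ac'=a+c'-b',\qquad b'c'=\mathbf 1-2d=b'+c'-a.$$
Since $a+b'+c'=3\cdot\mathbf 1$, the idempotents $a,b',c'$ span $A$. They are therefore a standard basis of $3C(2)$. As $b=\mathbf 1-b'$, we conclude that $A\cong3C(-1,2)$.

This is conclusion 1 of the Theorem.

## 5. The case $p=0$

### The parameters

Now $bc=0$, so $d$ is an idempotent. Lemma (ii) gives $(ba)c=b(ac)$, that is, $cs=bs$. By (2), $\kappa=0$. Hence $\gamma=0$, $\lambda_b(a)=\beta$ and $y=s$, and we have
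$$bs=cs=\alpha s,\qquad bt=\beta b+2\alpha s .$$

Multiply (3) by $b$, and evaluate the left side by Lemma (iii) with $(e,f)=(b,a)$:
$$\alpha s+2\alpha\beta(1-\beta)b=(\alpha-\beta)(\beta b+2\alpha s)+(1-\alpha)\nu(\beta b+s).$$
The coefficients of $b$ give
$$(1-\alpha)\nu=\alpha+\beta-2\alpha\beta. \tag{9}$$
The coefficients of $s$ give $(1-\alpha)\nu=\alpha-2\alpha(\alpha-\beta)$. Together these yield
$$2\alpha^2=(4\alpha-1)\beta. \tag{10}$$

We claim that $t\notin\mathbb Fa$. If $t=\rho a$, then multiplying by $b$ gives $\beta b+2\alpha s=\rho(\beta b+s)$. So $2\alpha=\rho=1$, and (10) gives $\beta=\frac12=\alpha$, a contradiction.

Now apply Lemma (iii) in $A^\tau$ with $(e,f)=(a,d)$. It gives
$$a\bigl(d(t-\nu a)\bigr)\equiv\tfrac\alpha2t\pmod{\mathbb Fa}.$$
Here
$$d(t-\nu a)=\beta d+4\alpha s-\nu t=(2\alpha-\nu)t+\beta(1-2\alpha)d.$$
Since $at\equiv\alpha t\pmod{\mathbb Fa}$, $ad=t$ and $t\notin\mathbb Fa$, we obtain
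$$\alpha(2\alpha-\nu)+\beta(1-2\alpha)=\tfrac\alpha2 .$$
Substituting (10) and dividing by $\alpha$ gives $\nu=2\beta-\frac12$. Then (9) becomes $2\beta=1+\alpha$. Finally (10) becomes $4\alpha^2=(4\alpha-1)(1+\alpha)$, that is, $3\alpha=1$. So $\operatorname{char}\mathbb F\ne3$ and
$$\alpha=\tfrac13,\qquad\beta=\tfrac23,\qquad\nu=\tfrac56 .$$

### The algebra

Equation (3) and the first formula of Lemma (iii), with $(e,f)=(b,a)$, give the remaining products:
$$18\,as=5a-2d-6s,\qquad 6s^2=2as-s. \tag{11}$$
So the span of $a,b,c,s$ is a subalgebra, and it equals $A$.

The element $\mathbf 1=6a-18s-3d$ is an identity. Indeed, it is fixed by $\tau$, and
$$\begin{aligned}
b\,\mathbf 1&=(4b+6s)-6s-3b=b,\\
a\,\mathbf 1&=6a-(5a-2d-6s)-(2d+6s)=a,\\
s\,\mathbf 1&=6as-(6as-3s)-2s=s.
\end{aligned}$$
Besides the three eigenvectors in (5), we have $0\ne t-\nu a\in A_\alpha(a)$. Hence $\dim A=4$.

Put
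$$g=\mathbf 1-a=5a-18s-3d,\qquad h=g+6s.$$
Then $g^2=g$ and $gs=s-as$. The first equation of (11) can be written $18\,as=2h-g+d$. Therefore
$$\begin{aligned}
h^2&=g+12(s-as)+6(2as-s)=h,\\
gh&=h-6as=\tfrac13(g+h-b-c),\\
bg&=\tfrac13b-s=\tfrac13b+\tfrac16(g-h),\\
bh&=\tfrac13b+s=\tfrac13b-\tfrac16(g-h).
\end{aligned}$$
Applying $\tau$ gives the last two formulas with $c$ in place of $b$.

These are the defining products of $Q_2(\frac13)$. So there is a homomorphism
$$\varphi:Q_2(\tfrac13)\to A,\qquad (x_1,x_2,w_1,w_2)\mapsto(b,c,g,h).$$
Its image together with $\mathbf 1$ spans $A$, because $a=\mathbf 1-g$ and $6s=h-g$. Also
$$\varphi(\Sigma)=d+g+h=10a-30s-5d=\tfrac53\,\mathbf 1 .$$

If $\operatorname{char}\mathbb F\ne5$, then $\varphi$ is surjective. Both algebras have dimension 4, so $A\cong Q_2(\frac13,\frac23)$.

If $\operatorname{char}\mathbb F=5$, then $\varphi(\Sigma)=0$. So $\varphi$ induces a surjective unital homomorphism $Q_2(\frac13)^\times\oplus\langle\mathbf 1\rangle\to A$. Both algebras have dimension 4, so this is an isomorphism.

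In either characteristic, $(\mathbf 1-w_1,x_1)$ maps to $(a,b)$. This is conclusion 2, and the Theorem is proved. ∎

## 6. Two consequences

The same proof gives Turner's Corollary 1.2 of [11] and Rehren's Theorem 4.1.1 of [8], over a field.

**Corollary.** *Let $A$ be generated by an $\mathcal M(\alpha,\beta)$-axis $a$ and a $\mathcal J(\alpha)$-axis $b\neq a$.*

(a) *Either $a$ is a $\mathcal J(\alpha)$-axis, or $A$ is one of the algebras in the Theorem.*

(b) *If $a$ is a $\mathcal J(\beta)$-axis, then either $A\cong\mathbb F\times\mathbb F$, or $\alpha+\beta=1$ and $A\cong3C(\alpha,1-\alpha)$.*

*Proof.* Suppose first that $\tau_a$ moves $b$. Then (H) holds and Sections 3–5 apply. In Section 5 we found that $A_\alpha(a)\ne0$, so that case cannot occur in (b).

Suppose now that $\tau_a$ fixes $b$. Then $\tau_a$ is trivial and $A_\beta(a)=0$, which completes (a). In (b) we also have $A_\alpha(a)=0$, so $b=\lambda a+b_0$ with $b_0\in A_0(a)$. Thus $ab=\lambda a$, and $b^2=b$ gives $\lambda\in\{0,1\}$. If $\lambda=1$, then $a\in A_1(b)=\mathbb Fb$, forcing $a=b$. Hence $ab=0$ and $A\cong\mathbb F\times\mathbb F$. ∎
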